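# Perfect powers that are sums of two consecutive even powers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the equation

$$x^k+(x+1)^k=y^n,\qquad x,y\ge 1,\quad n\ge 3, \tag{1}$$

for even $k$. By the symmetry $x\mapsto-1-x$, this covers every integer $x\ne0,-1$.

**Known results.** For $k=2$ the only solution is $119^2+120^2=13^4$ (see [KT, Theorem 1.2]). There are no solutions if $4\mid k$ (see [BEN], [KT]) or if $6\mid k$ [BC]. For $k\equiv2\pmod4$ with $k\ge6$, Koutsianas and Tzanakis [KT] proved that there are none if $k\le100$, or if all odd prime factors of $k$ are $3\bmod4$. Pintér [Pi] has since proved $n<216k\log^2(2500k)$ for all even $k$. These results leave (1) unsolved for almost all $k\equiv\pm2\pmod{12}$, a set of density $1/6$.

**New results.**

**Theorem 1.** *There are effectively computable absolute constants $k_0,C_0$ with the following property. If $k\ge k_0$ is even and (1) has a solution, then $k=2p$ for a prime $p\equiv1\pmod 4$, and every prime factor $q$ of $n$ satisfies*

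$$q\le C_0\log p,\qquad 2^{q-1}\equiv1\pmod{p^2}.$$

*In particular $p$ is a Wieferich prime, that is, $2^{p-1}\equiv1\pmod{p^2}$.*

The only known Wieferich primes are $1093$ and $3511$.

**Corollary.** *Equation (1) is solvable for only $O(\log X/\log\log X)$ even values $k\le X$. It has only finitely many solutions $(x,y,n,k)$ in which $k$ is even and $k/2$ is not a Wieferich prime, and these are effectively bounded.*

The second theorem has no size condition. It settles an explicit set of even $k$ of relative density one.

**Theorem 2.** *If $k$ is even and has at least five distinct odd prime factors, then (1) has no solution.*

We do not compute $k_0$, and we cannot exclude the exceptional Wieferich primes of Theorem 1. Our arguments use no machine computation.

**Origin of the methods.** The descents in §2 are those of [KT], [Pi] and [AS]. Runge's method was used to restrict the factorization of an exponent in [BM] and [BL]. Lemma 4 and our uses of Stickelberger's theorem are modelled on Mihăilescu's work on Catalan's equation [M1], and the use of reflection follows [M2]. Lemma 5 is a version of the Sprindžuk–Bombieri extension of Runge's method [Bo].

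Implied constants are absolute and effective unless stated otherwise. We write $\sigma_a$ for the automorphism that raises roots of unity to the power $a$.

## 2. Descent and size estimates

Let $k\ge4$ be even and suppose that (1) has a solution. By the results above, $k=2m$ with $\gcd(m,6)=1$. The equation $X^k+Y^k=Z^2$ has no coprime positive solutions for $k\ge 4$ [DM], [Po], so $n$ is odd. Let $q$ be any prime factor of $n$. By Fermat's Last Theorem, $q\nmid m$. After renaming $y$,

$$A^{2m}+B^{2m}=y^q,\qquad \{A,B\}=\{x,x+1\}.$$

We choose the labels so that **$q\mid A$ if $q\mid x(x+1)$, and $2\mid A$ otherwise**. The integer $y$ is odd. Also $x\ge2$, since $y^q-1$ has the odd factor $(y^q-1)/(y-1)>1$ and so cannot equal $4^m$. Put

$$T=x(x+1),\qquad Y=3(x+1),\qquad\text{so that}\quad T\ge Y^2/18 .$$

For $e\mid m$ and a primitive $4e$-th root of unity $\xi$, put $\alpha_\xi=x+1-\xi x$. Then $|\alpha_\xi|^2=1+|1-\xi|^2T$ and $|1-\xi|\ge1/e$. So the norm of $\alpha_\xi$ is $F_e(T)$, where

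$$F_e(X)=\prod_{\{\xi,\bar\xi\}}\bigl(1+|1-\xi|^2X\bigr)\in\mathbb Z[X].$$

The polynomial $F_e$ has degree $\varphi(e)$, and its roots are simple and lie in $[-e^2,0]$. It is monic if $e>1$, because $\Phi_{4e}(1)=1$. Different $F_e$ have no common root. Note that $F_1(T)=A^2+B^2$. We shall use three facts.

**(F1)** The valuation of $\alpha_\xi$ at any prime of $\mathbb Q(\xi)$ not dividing $m$ is a multiple of $q$. Indeed, $y^q=\prod_{\xi^{2m}=-1}\alpha_\xi$ is odd, the factors are pairwise coprime away from $2m$, and $\mathbb Q(\zeta_{4m})$ is unramified away from $2m$.

**(F2)** If a prime $r\nmid e$ divides $F_e(T)$, then $(x+1)/x$ has order $4e$ modulo $r$.

**(F3)** Let $\ell\mid m$ be prime and $\zeta=\zeta_\ell$. Suppose no prime factor of $m$ other than $\ell$ divides $F_\ell(T)$. Then $(x+1)^2+\zeta x^2$ generates an ideal of $\mathbb Z[\zeta]$ of the form $(1-\zeta)^j\mathfrak a^q$. This follows from (F1), since the element equals $\alpha_\xi\alpha_{-\xi}$ with $\xi^2=-\zeta$.

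**Lemma 1.** *Let $d=\prod r^{v_r(m)}$, the product being over the primes $r\mid A^2+B^2$. Then $d(A^2+B^2)=y_1^q$ for an integer $y_1$, and*

$$q\ll\log(3d),\qquad \log\log Y\ll(\log 3d)^3 .$$

*In particular $q\ll\log m$.*

*Proof.* For $r\mid A^2+B^2$, lifting the exponent gives $v_r(y^q)=v_r(A^2+B^2)+v_r(m)$. This proves the first claim.

Let $\delta$ be a Gaussian integer of norm $d$ composed of primes dividing $A+iB$. Then $\delta(A+iB)=\beta^q$ with $\beta\in\mathbb Z[i]$ and $|\beta|^2=y_1\ge5$. Put $\gamma_1=-1$, $\gamma_2=\beta/\bar\beta$ and $\gamma_3=-i\bar\delta/\delta$. Then

$$|\gamma_2^q\gamma_3-1|=\left|\frac{(B-A)(1+i)}{A-iB}\right|=(2d/y_1^q)^{1/2}.$$

So for some integer $b_1$ with $|b_1|\le q+2$, the form $\Lambda=b_1\log\gamma_1+q\log\gamma_2+\log\gamma_3$ satisfies $0<|\Lambda|\ll(d/y_1^q)^{1/2}$.

Let $h_j$ be the maximum of $1$ and the logarithmic height of $\gamma_j$. For a nonzero form whose last coefficient is $1$ and whose other coefficients are $O(q)$, Waldschmidt's estimate [Bu, Theorem 1.1] gives

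$$-\log|\Lambda|\ll h_1h_2h_3\log(3+q/h_3).$$

Here $h_1=1$, $h_2\le\log y_1$ and $h_3=\max(1,\frac12\log d)$. Hence $q/h_3\ll\log(3+q/h_3)$, and so $q\ll h_3$.

Finally, [BEG, Theorem 2.1], applied to $d(2x^2+2x+1)=y_1^q$, gives $\log x\le12^{112q^3}(2d)^{64q^2}$. ∎

Next we factor the whole equation in $\mathbb Z[i]$. We get $A^m+iB^m=(a+bi)^q$ with $\gcd(a,b)=1$ and $y=a^2+b^2$. Thus $A^m=aU$ and $B^m=bV$, where

$$U=\sum_j\binom q{2j}a^{q-1-2j}(-b^2)^j,\qquad V=\sum_j\binom q{2j+1}a^{q-1-2j}(-b^2)^j .$$

With $\kappa=(-1)^{(q-1)/2}$ we have

$$U\equiv\kappa qb^{q-1},\quad V\equiv\kappa b^{q-1}\pmod{a^2},\qquad U\equiv V\equiv2^{q-1}a^{q-1}\pmod y. \tag{2}$$

Since $V\equiv qa^{q-1}\pmod b$ and $q\nmid B$, the integers $b$ and $V$ are coprime. So $b$ is an $m$-th power, say $b=b_1^m$. For $a$ there are two cases.

* If $q\nmid A$, then likewise $a=a_1^m$. Here $a$ is even, since $b$ and $y$ are odd.
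* If $q\mid A$, then $q\mid a$, since $A^m\equiv a^q\pmod q$. By (2), $\gcd(a,U)=q$ and $q^2\nmid U$. So $qa=a_1^m$ with $q\mid a_1$.

**Lemma 2.** *The integer $W=\kappa b_1^q$ satisfies*

$$B^m\equiv W^m\pmod{a^2},\qquad B\ne W,\qquad B+|W|\le Y.$$

*Also $|a|^q\le Y^m$.*

*Proof.* The congruence follows from (2). If $B=W$, then $V=\kappa b^{q-1}$. As $\gcd(b,V)=1$, this forces $B=1$, contrary to $x\ge2$. The bounds follow from $|a|^q,|b|^q\le y^{q/2}\le\sqrt2\,(x+1)^m$. ∎

**Lemma 3.** *We have $\log Y\ge m/q$. If $m\ge1000$, then*

$$\log Y\ge1.998\sqrt m\,\log\max(q,\sqrt m).$$

*Proof.* Suppose $q\nmid A$. Then $2^m\mid a$. Since $m$ is odd, Lemma 2 gives $4^m\mid B-W$, so $Y\ge4^m$. It also gives $Y\ge2^q$. Thus $\log Y\ge u\log2$ with $u=\max(2m,q)$. Both claims follow, because $u\log 2\ge\sqrt{2u}\log u$ for $u\ge2000$.

Suppose $q\mid A$. Then $q^{m-1}\mid a$. The number $g=\gcd(m,q-1)$ is odd, so $g<q/2$. Since $q\nmid m$, Lemma 2 gives $q^{2m-2}\mid B^g-W^g\ne0$, so $Y^g\ge q^{2m-2}$. It also gives $Y^m\ge q^{q(m-1)}$. Therefore

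$$\log Y\ge(1-1/m)\max(4m/q,\,q)\log q .$$

This gives the first claim. For the second, use $\max(4m/q,q)\ge2\sqrt m$ if $q\ge\sqrt m$, and use $(\log q)/q\ge(\log\sqrt m)/\sqrt m$ if $3\le q<\sqrt m$. ∎

Lemmas 1 and 3 give

$$\log x\gg m/\log m. \tag{3}$$

## 3. Two forms of Runge's method

Let $K$ be a number field and $g\in1+Z\mathcal O_K[Z]$. Since $q^{2j}\binom{1/q}{j}\in\mathbb Z$, the coefficient of $Z^j$ in $g^{1/q}$ lies in $q^{-2j}\mathcal O_K$. We use this in both lemmas.

**Lemma 4.** *Let $K$ be totally real. Let $F\in\mathcal O_K[X]$ be monic of degree $qw$, and not a $q$-th power in $\mathbb C[X]$. Suppose all roots of all conjugates of $F$ lie in $[-R,0]$, where $R\ge1$. If $T$ is a positive integer and $F(T)$ is a $q$-th power in $K$, then*

$$T<(3q^2R)^{2w+1}.$$

*Proof.* Suppose not, and let $F(T)=\gamma^q$ with $\gamma\in\mathcal O_K$. Expand $F(X)^{1/q}=\sum_{j\ge0}c_jX^{w-j}$ with $c_0=1$. Then $q^{2j}c_j\in\mathcal O_K$. Comparison with $(1-RZ)^{-w}$ gives $|\sigma c_j|\le2^w(2R)^j$ for every embedding $\sigma$. Hence, for $w\le j\le2w$,

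$$q^{2j}\sum_{l>j}|\sigma c_l|\,T^{j-l}\le q^{4w}2^{3w+2}R^{2w+1}/T<1. \tag{4}$$

Real $q$-th roots are unique, so $\sigma\gamma=\sum_l\sigma(c_l)T^{w-l}$ for every $\sigma$. By (4), all conjugates of the algebraic integer $q^{2w}(\gamma-\sum_{l\le w}c_lT^{w-l})$ have modulus less than $1$, so it is zero. Thus $\sum_{l>w}\sigma(c_l)T^{-l}=0$ for every $\sigma$. Applying (4) in the same way to $q^{2j}c_j$, for $j=w+1,\dots,2w$ in turn, gives $c_{w+1}=\dots=c_{2w}=0$.

Fix one embedding. The function $F^{1/q}$ is holomorphic off $[-R,0]$. Its boundary values on this interval are $|F(t)|^{1/q}e^{\pm\pi i\mu(t)}$, where $q\mu(t)$ is the number of roots greater than $t$, counted with multiplicity. Integrating $X^sF(X)^{1/q}$ around the interval, we get

$$\int_{-R}^0t^s\,|F(t)|^{1/q}\sin(\pi\mu(t))\,dt=0\qquad(0\le s<w).$$

Now $\mu$ is monotone with values in $[0,w]$, so $\sin\pi\mu$ changes sign at most $w-1$ times. It is nonzero on some interval, because $F$ is not a $q$-th power. Testing against a polynomial of degree at most $w-1$ with the same sign changes gives a contradiction. ∎

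**Lemma 5.** *Let $K\subset\mathbb C$ be a number field of degree $2(t-1)$ containing $\zeta_q$. Let $g_1,\dots,g_t\in\mathcal O_K[Z]$ be products of factors $1+rZ$. Suppose that at most $N$ distinct algebraic integers $r$ occur in total, and that all their conjugates have modulus at most $R$, where $R\ge1$. Suppose that no quotient $g_\mu/g_\nu$ with $\mu\neq\nu$ is a $q$-th power in $\mathbb C(Z)$.*

*If $X$ is a positive integer and every $g_\nu(1/X)$ is a $q$-th power in $K$, then*

$$\log X\le16Nt^4\log(2q^2R).$$

*Proof.* Put $c=\log(2q^2R)$, $\varepsilon=1/(8Nt)$ and $z=1/X$. We may assume $X>e^c$. Let $f_\nu=g_\nu^{1/q}\in1+ZK[[Z]]$. These series and their conjugates converge for $|Z|<1/R$. By Kummer theory they are linearly independent over $\mathbb C(Z)$. Since $\zeta_q\in K$, we have $f_\nu(z)\in K$.

Let the integer $D$ tend to infinity. In this proof, $O(\cdot)$ and $o(\cdot)$ may depend on everything except $D$.

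*The auxiliary function.* Put $M=\lfloor(t-\varepsilon)D\rfloor$. We seek $P_\nu\in\mathcal O_K[Z]$ of degree less than $D$, not all zero, such that $E=\sum P_\nu f_\nu$ vanishes to order at least $M$ at $0$. These are $M$ linear equations in $tD$ unknowns. After multiplication by $q^{2M}$, their coefficients are algebraic integers whose conjugates are $O(e^{cM})$. Since $M/(tD-M)\le t/\varepsilon$, Siegel's lemma gives a solution such that, for every embedding $\sigma$,

$$\sum_\nu|P_\nu^\sigma(Z)f_\nu^\sigma(Z)|\le H:=\exp\bigl(t^2cD/\varepsilon+o(D)\bigr)\qquad\text{for }|Z|\le \frac1{2R}.$$

*The order at $z$.* Let $\tau$ be the order of $E$ at $z$, and let $\Pi=\prod(1+rZ)$ over the distinct $r$. The Wronskian of the nonzero functions $P_\nu f_\nu$ equals $\Pi^{-t^2}$, times the product of the corresponding $f_\nu$, times a nonzero polynomial of degree at most $tD+O(1)$. It vanishes to order at least $M-t$ at $0$ and at least $\tau-t$ at $z$. Hence $\tau\le\varepsilon D+O(1)$.

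*A nonzero algebraic integer.* Let $\eta=E^{(\tau)}(z)/\tau!\in K^\times$, and let $\Delta=\prod(X+r)\in\mathcal O_K$ over the distinct $r$. As a polynomial in $h$, the quotient $g_\nu(z+\Delta h)/g_\nu(z)$ lies in $1+h\mathcal O_K[h]$. Therefore

$$\eta'=d_1X^D(q^2\Delta)^\tau\eta\in\mathcal O_K\setminus\{0\},$$

where the positive integer $d_1$ is a common denominator of the $f_\nu(z)$.

Each $\sigma\eta$ is the $\tau$-th Taylor coefficient at $z$ of a sum $\sum\omega_\nu P_\nu^\sigma f_\nu^\sigma$ with $\omega_\nu^q=1$. Cauchy's inequality on $|Z-z|=z$ gives $|\sigma\eta|\le HX^\tau$. Also $|\sigma(q^2\Delta)|\le X^{2N+1}$. So

$$|\sigma\eta'|\le d_1HX^{D+(2N+2)\tau}.$$

At the identity embedding and its complex conjugate, Schwarz's lemma gains a further factor $(4R/X)^M\le(e^c/X)^M$.

The norm of $\eta'$ is at least $1$. Taking logarithms, dividing by $2D$ and letting $D\to\infty$, we obtain

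$$(t-\varepsilon)(\log X-c)\le(t-1)\bigl(t^2c/\varepsilon+(1+(2N+2)\varepsilon)\log X\bigr).$$

Since $\varepsilon\bigl(1+(t-1)(2N+2)\bigr)\le\frac12$, this gives $\frac12\log X\le t^3c/\varepsilon$. ∎

## 4. Proof of Theorem 2

Let $5\le\ell_1<\dots<\ell_s$ be the prime factors of $m$, with $s\ge5$. Then $m\ge85085$. Consider the $s+2$ divisors

$$S=\{\ell_1,\dots,\ell_{s-1},\ \ell_1\ell_2,\ \ell_1\ell_3,\ \ell_2\ell_3\},$$

and put $N=\sum_{e\in S}\varphi(e)$. The $s+1$ congruences

$$\sum_{e\in S}n_e\varphi(e)\equiv0,\qquad\sum_{e\in S}n_ev_{\ell_j}(F_e(T))\equiv0\quad(1\le j\le s)\pmod q$$

have a nonzero solution with $0\le n_e<q$. Then $F=\prod F_e^{n_e}$ is monic of degree $qw$ for some $w$, and it is not a $q$-th power. Negating the solution modulo $q$ if necessary, we have $2w\le N$. By (F1), $F(T)$ is a $q$-th power.

Every $e\in S$ satisfies $e^2\le m/5$. With $\mathcal L=\log\max(q,\sqrt m)$, Lemma 4 gives

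$$\log T<(N+1)\log(q^2m)\le4(N+1)\mathcal L.$$

Now

$$N+1\le\ell_2\ell_3+\ell_1\ell_3+\ell_1\ell_2+(s-4)\ell_{s-1}.$$

We have $m\ge\ell_1\ell_2\ell_3\ell_4^2$, $\ m\ge385\cdot13^{s-5}\ell_{s-1}^2$ and $\ell_4\ge\ell_1+6$. Hence

$$\frac{N+1}{\sqrt m}\le\frac1{\sqrt{\ell_1}}+\frac1{\sqrt{\ell_4}}+\frac{\sqrt{\ell_1}}{\ell_1+6}+\frac1{\sqrt{385}}\le\frac1{\sqrt5}+\frac1{\sqrt{13}}+\frac1{\sqrt{24}}+\frac1{\sqrt{385}}<0.99 .$$

So $\log T<3.96\sqrt m\,\mathcal L$. But Lemma 3 gives

$$\log T\ge3.996\sqrt m\,\mathcal L-\log18>3.99\sqrt m\,\mathcal L,$$

a contradiction. ∎

## 5. Composite $m$

We recall Stickelberger's theorem [Wa, Theorem 6.10]. For a conductor $u$, let

$$\Theta_u=\sum_{0<j<u,\ \gcd(j,u)=1}\frac ju\,\sigma_j^{-1}.$$

If $\gcd(c,u)=1$, then $(c-\sigma_c)\Theta_u=\sum_j\lfloor cj/u\rfloor\sigma_j^{-1}$ annihilates the class group of $\mathbb Q(\zeta_u)$.

**Proposition 6.** *If $m$ is sufficiently large, then $m$ is prime.*

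*Proof.* Let $p$ be the largest prime factor of $m$, and write $m=pm'$.

**Step 1: $m'\ll(\log m)^7$.** Let $S$ consist of $1$ and the prime factors of $m$. For $e\in S$ put

$$\phi_e=\prod_\xi\alpha_\xi\in\mathbb Z[i],\qquad G_e(Z)=\prod_\xi\Bigl(1+\frac{2Z}{1-\xi}\Bigr)\in\mathbb Z[i][Z],$$

where $\xi$ runs over the primitive $4e$-th roots of unity with $\xi^m=i$. These roots form one Galois orbit over $\mathbb Q(i)$.

By (F1), the valuations of $\phi_e/\bar\phi_e$ away from $m$ are multiples of $q$. At an inert prime the valuation is zero, and at two conjugate primes the valuations are opposite. All units of $\mathbb Z[i]$ are $q$-th powers. So at most $|S|-1$ linear conditions modulo $q$ ensure that $\prod(\phi_e/\bar\phi_e)^{n_e}$ is a $q$-th power in $\mathbb Q(i)$. Choose a nonzero solution with $0\le n_e<q$.

Since $(1-\xi)/(1-\bar\xi)=-\xi$, the quotient $\phi_e/\bar\phi_e$ equals $(G_e/\bar G_e)(1/(2x))$ up to a unit of $\mathbb Z[i]$. Thus

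$$g=\prod_{e\in S}(G_e\bar G_e^{\,q-1})^{n_e}$$

takes a $q$-th power value at $1/(2x)$. It is not a $q$-th power in $\mathbb C(Z)$.

Apply Lemma 5 with $K=\mathbb Q(\zeta_{4q})$, $t=q$, $g_\nu=g^\nu$, $X=2x$, $R=2p$ and $N\ll p\log m$. As $q\ll\log m$, we get $\log x\ll p(\log m)^6$. Now (3) gives the claim.

**Step 2: isolating a small prime.** Suppose that $m'>1$ and $m$ is large. Then $p>m'$. If $p\nmid A^2+B^2$, then $d\mid m'$, and Lemma 1 gives $\log\log Y\ll(\log\log m)^3$. This contradicts (3). So $(x+1)/x$ has order $4$ modulo $p$.

Let $\ell$ be the largest prime factor of $m'$. By (F2), neither $p$ nor any prime smaller than $\ell$ divides $F_\ell(T)$. So (F3) applies to $\alpha=(x+1)^2+\zeta x^2$, where $\zeta=\zeta_\ell$.

**Step 3: many relations over $\mathbb Q(\zeta)$.** Let $G=\operatorname{Gal}(\mathbb Q(\zeta)/\mathbb Q)$ and $\vartheta=(1-\sigma_{-1})(2-\sigma_2)\Theta_\ell$. The operator $1-\sigma_{-1}$ sends units, and also $1-\zeta$, to roots of unity. These are $q$-th powers because $q\nmid2\ell$. By (F3) and Stickelberger's theorem, $\alpha^\theta$ is therefore a $q$-th power for every $\theta$ in the ideal $I=\mathbb F_q[G]\vartheta$.

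Let $J=\lfloor\log_2\ell\rfloor$. The coefficient of $\sigma_u^{-1}$ in $\sigma_2^{\,j}\vartheta$ is $1$ or $-1$, according as the $(j+1)$-st binary digit of $u/\ell$ is $1$ or $0$. Since $2^J<\ell$, every pattern of the first $J$ digits occurs for some $0<u<\ell$. So the elements $\sigma_2^{\,j}\vartheta$ with $0\le j<J$ are linearly independent over $\mathbb F_q$. As $q^{J-1}\ge3^{J-1}\ge2^J-1\ge(\ell-1)/2$, we have

$$|I|\ge q^J\ge t:=\tfrac12(\ell-1)(q-1)+1 .$$

With $\xi^2=-\zeta$, write $\alpha=(1+\zeta)x^2g(1/x)$, where now

$$g(Z)=\Bigl(1+\frac Z{1-\xi}\Bigr)\Bigl(1+\frac Z{1+\xi}\Bigr)\in\mathbb Z[\zeta][Z].$$

For $\theta=\sum n_\sigma\sigma\in I$ with $0\le n_\sigma<q$, put $g_\theta=\prod\sigma(g)^{n_\sigma}$. Since $1-\sigma_{-1}$ divides $\theta$ modulo $q$, the number $((1+\zeta)x^2)^\theta$ is a $q$-th power. Hence so is $g_\theta(1/x)$. The polynomials $\sigma(g)$ have $2(\ell-1)$ distinct roots in all. So no quotient of two different $g_\theta$ is a $q$-th power in $\mathbb C(Z)$.

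Apply Lemma 5 to $t$ of the $g_\theta$, with $K=\mathbb Q(\zeta_{\ell q})$, $X=x$, $N=2\ell$ and $R=\ell$. It gives

$$\log x\ll\ell^5q^4\log(\ell q)\ll(\log m)^{40},$$

which contradicts (3). ∎

## 6. Prime $m$: a congruence

The next result holds with no condition on the size of $p$.

**Proposition 7.** *Suppose $m=p$ is prime. Then $p\equiv 1\pmod 4$, and*

$$2^{q-1}\equiv1\pmod p,\qquad 4a^4\equiv-1\pmod p.$$

*If $q\nmid x(x+1)$, then $2^{q-1}\equiv1\pmod{p^2}$.*

*Proof.* If $p\nmid A^2+B^2$, then Lemma 1 gives a solution of (1) with $k=2$ and odd exponent, which does not exist. So $p\mid A^2+B^2$. Hence $p\equiv1\pmod4$ and $p\mid y$.

Since $|A-B|=1$, the ratio $A/B$ has order exactly $p$ modulo each prime factor of $A^p-B^p$. So **every divisor of $A^p-B^p$ is $\pm1$ modulo $p$.**

The number $(1+\kappa i)^q$ is a real multiple of $1+i$. Therefore $a-\kappa b$ divides

$$\operatorname{Re}(a+bi)^q-\operatorname{Im}(a+bi)^q=A^p-B^p .$$

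Thus $(a-\kappa b)^2\equiv(A^p-B^p)^2\equiv1\pmod p$. Since $p\mid y$, this says

$$2ab\equiv-\kappa,\qquad 2(AB)^p\equiv-1\pmod p.$$

On the other hand, (2) and $a^2\equiv-b^2\pmod p$ give

$$2(AB)^p=2abUV\equiv\kappa\,2^{q-1}(2ab)^q\equiv-2^{q-1}\pmod p .$$

So $2^{q-1}\equiv1\pmod p$. Also $4a^4\equiv-(2ab)^2\equiv-1\pmod p$.

If $q\nmid A$, then $y=a_1^{2p}+b_1^{2p}$. This is divisible by $p$, hence by $p^2$. By (2),

$$A^p\equiv2^{q-1}a_1^{qp}\pmod{p^2}.$$

So $2^{q-1}$ is a $p$-th power modulo $p^2$. Being $1$ modulo $p$, it is $1$ modulo $p^2$. ∎

## 7. Prime $m$: the case $q\mid x(x+1)$

Proposition 7 shows that $2$ has order $O(\log p)$ modulo $p$. We use this to construct a monic polynomial to which Lemma 4 applies.

In this section $\zeta=\zeta_p$, $K=\mathbb Q(\zeta+\zeta^{-1})$ and $G=\operatorname{Gal}(K/\mathbb Q)$. Let $f$ be the order of $\sigma_2$ in $G$. Define $h:\mathbb R/\mathbb Z\to\mathbb F_q$ and $\theta_0\in\mathbb F_q[G]$ by

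$$h(t)=\sum_{1\le j\le q\{t\}}\frac1j,\qquad\theta_0=\sum_{u=1}^{p-1}h(u/p)\,\sigma_u ,$$

where $\{t\}$ is the fractional part. Since $\sum_{j=1}^{q-1}1/j=0$ in $\mathbb F_q$, we have $h(-t)=h(t)$ for $t\notin\frac1q\mathbb Z$.

**Lemma 8 (reflection).** *Suppose $\nu\in K^\times$ generates the $q$-th power of a fractional ideal, and $\nu\equiv1\pmod{q^2}$. Then $\nu^{(1-\tau)\theta_0}$ is a $q$-th power in $K$ for every $\tau\in G$.*

*Proof.* Let $L=\mathbb Q(\zeta_{pq})$. The conjugates of $\nu$ are local $q$-th powers at the primes above $q$. So their $q$-th roots generate an unramified abelian extension of $L$. Class field theory gives a Kummer pairing $\langle\mathfrak c,\nu'\rangle\in\mu_q$ between ideal classes $\mathfrak c$ of $L$ and products $\nu'$ of conjugates of $\nu$. It is trivial for all $\mathfrak c$ only if $\nu'$ is a $q$-th power in $L$, and it satisfies

$$\langle\sigma_j^{-1}\mathfrak c,\nu\rangle^j=\langle\mathfrak c,\sigma_j\nu\rangle .$$

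Suppose $\sum s_j\sigma_j^{-1}$ annihilates the class group. Then $\nu^{\sum s_jj^{-1}\sigma_j}$, with exponents read modulo $q$, is a $q$-th power in $L$. It is then a $q$-th power in $K$, because $q\nmid[L:K]$.

Let $\psi$ be the inverse of the Teichmüller character modulo $q$, with $\psi(0)=0$. Define a ring homomorphism $\Psi:\mathbb Q_q[\operatorname{Gal}(L/\mathbb Q)]\to\mathbb Q_q[G]$ by $\sigma_j^{-1}\mapsto\psi(j)\sigma_j$. We compute $\Psi(\Theta_{pq})$.

Fix $0<u<p$ and put $v=\lfloor qu/p\rfloor$. The integers in $(0,pq)$ congruent to $qu$ modulo $p$ are $qu+pl$ with $-v\le l\le q-1-v$. As $\psi$ is odd, they contribute $\sigma_{qu}$ times

$$\frac1{pq}\sum_l(qu+pl)\psi(pl)=\psi(p)\Bigl(\beta+\sum_{l=1}^v\psi(l)\Bigr),\qquad\text{where }\ \beta=\frac1q\sum_{l=1}^{q-1}l\,\psi(l).$$

Choose $c\equiv1\pmod{q^2}$, prime to $p$, with $\sigma_c^{-1}|_K=\tau$. Then $\Psi(c-\sigma_c)=c-\tau$, and $(c-1)\beta\equiv0\pmod q$. So

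$$\Psi\bigl((c-\sigma_c)\Theta_{pq}\bigr)\equiv p^{-1}\sigma_q(1-\tau)\theta_0\pmod q.$$

Stickelberger's theorem completes the proof. ∎

The next lemma will show that the relation we obtain is not trivial. Its notation is local to the lemma.

**Lemma 9.** *Let $C\ge1$, and let $p$ exceed an effective bound depending on $C$. Let $Q\ge3$ be odd, and suppose $f,Q\le C\log_2p$. Let $\phi:\mathbb R/\mathbb Z\to\mathbb F_q$ be constant on each interval $(j/Q,(j+1)/Q)$ and even off $\frac1Q\mathbb Z$. Suppose $\phi$ takes different values on the two sides of $1/Q$. For $b\in\mathbb Z/p\mathbb Z$ put*

$$\phi_i(b)=\phi(2^ib/p),\qquad\Sigma(b)=\sum_{i\bmod f}\phi_i(b),$$

*where $2^ib$ is computed modulo $p$. Then $\Sigma$ is not constant on $(\mathbb Z/p\mathbb Z)^\times$.*

*Proof.* Write $\Delta_rg(b)=g(b+r)-g(b)$. We construct a product of such differences that, at a suitable $b$, kills every term of $\Sigma$ except $\phi_1$. Put $\delta=1/(80C)$.

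**(a) Small fractions.** If $0<|u|,|w|\le p^{2\delta}$ and $u/w\equiv\pm2^i\pmod p$, then the rational number $u/w$ is $\pm$ a power of $2$.

Otherwise the numbers $(u/w)^j2^l$, for $0\le j\le1/(8\delta)$ and $0\le l\le\frac15\log_2p$, are distinct. Their numerators and denominators are at most $p^{9/20}$ in modulus, so they are distinct modulo $p$. There are more than $2C\log_2p\ge2f$ of them. But they all lie in the group generated by $-1$ and $2$, which has order $2f$.

**(b) The differences.** Put $\Lambda=\lceil2\delta\log_2p\rceil$ and index the sum by $-\Lambda\le i<f-\Lambda$. Note that $f\ge\log_2(p-1)$. Split the range $\Lambda<i<f-\Lambda$ into $J$ blocks, each of at most $\delta\log_2p$ consecutive integers, with $1\le J\ll_C1$.

Let $i_j$ be the least element of block $j$. By Dirichlet's approximation theorem there are integers $u,w$ with

$$1\le w\le8J,\qquad0<|u|\le p/(8J),\qquad u\equiv2Qw\,2^{-i_j}\pmod p .$$

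If $|u|\le p^{2\delta}$, then (a) gives $u/(2Qw)=\pm2^e$ with $|e|\le\Lambda$. Then $i_j\equiv-e\pmod f$, which is false. So $|u|>p^{2\delta}$.

Choose an integer $v$ with $p/(8J)\le uv\le p/(4J)$, and let $r_j\equiv vw\,2^{-i_j}\pmod p$. Then

$$|vw|\le2p^{1-2\delta},\qquad \frac1{8J}\le\Bigl\{\frac{2Qr_j}p\Bigr\}\le\frac1{4J}.$$

Call the range $2\le i\le\Lambda$ block $0$, and let $r_0\equiv4^{-1}\pmod p$. Then $\{2Qr_0/p\}=\frac12+\frac Q{2p}$. We have arranged two properties.

1. If $i$ is in block $j$, then $2^ir_j$ is congruent modulo $p$ to an integer of modulus at most $p^{1-\delta}$.
2. If $s$ is a nonempty subset sum of $r_0,\dots,r_J$, then $2Qs/p$ is at distance at least $1/(8J)$ from $\mathbb Z$.

Finally, choose a multiple $r$ of $2^\Lambda$ with $p/(64JQ)\le r\le p/(32JQ)$. Put $\mathcal D=\Delta_r\Delta_{r_0}\cdots\Delta_{r_J}$.

**(c) The terms with $i\ge2$.** If $i$ is in block $j$, property 1 shows that $\Delta_{r_j}\phi_i$ is nonzero at no more than $Q(p^{1-\delta}+1)$ residues. So, outside a set of $O_C(p^{1-\delta}\log^2p)$ residues $b$, the following hold: $\mathcal D\phi_i(b)=0$ for all $2\le i<f-\Lambda$, and none of the $2^{J+2}$ arguments of $\Sigma$ in $\mathcal D\Sigma(b)$ is zero modulo $p$.

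There are $r\gg_Cp/\log p$ integers $b$ with $b<p/(2Q)<b+r$. Fix one outside the exceptional set.

**(d) The terms with $-\Lambda\le i\le1$.** Let $b'$ be an integer, and consider the interval $[2Qb'/p,\ 2Q(b'+r)/p]$. If $\Delta_r\phi_1(b')\ne0$, this interval contains an integer.

If $\Delta_r\phi_i(b')\ne0$ with $-\Lambda\le i\le0$, it contains an even integer. Indeed, $2^ir$ is an integer, so for $b''\equiv2^ib'\pmod p$ the interval $[b''/p,(b''+2^ir)/p]$ meets $\frac1Q\mathbb Z$. Multiplying by $2^{-i}$ shows that $[b'/p,(b'+r)/p]$ also meets $\frac1Q\mathbb Z$.

For $b'=b$, the interval contains $1$ and has length at most $1/(16J)$. For $b'=b+s$ with $s$ as in property 2, it therefore contains no integer. Consequently

$$\mathcal D\Sigma(b)=\pm\bigl(\phi(2(b+r)/p)-\phi(2b/p)\bigr).$$

Up to sign, this is the jump of $\phi$ at $1/Q$, which is nonzero. So $\Sigma$ is not constant on the nonzero residues. ∎

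**Proposition 10.** *If $m=p$ is a sufficiently large prime, then $q\nmid x(x+1)$.*

*Proof.* Suppose $q\mid A$. By Lemma 1 and Proposition 7, we have $\log_2p<q\ll\log p$ and $f\mid q-1$. In particular $q<p$.

**A lower bound for $T$.** Write $|a_1|=qa'a''$, where all prime factors of $a''$ are $1$ modulo $p$ and no prime factor of $a'$ is. Then $a=a_1^p/q\equiv\pm a'\pmod p$. By Proposition 7,

$$p\mid4a'^4+1=(2a'^2+2a'+1)(2a'^2-2a'+1).$$

So $p\nmid a'$ and $a'^2\ge p/5$.

The number $M=q^{2p-2}a'^{\,2p}$ divides $a^2$ and is prime to $B$, and $p\nmid\varphi(M)$. Lemma 2 therefore gives $M\mid B-W\ne0$. Hence $Y\ge M\ge q^{-2}(q^2p/5)^p$, and

$$T\ge\frac{(q^4p^2/25)^p}{18q^4}. \tag{5}$$

**An upper bound for $T$.** Put $\lambda=2+\zeta+\zeta^{-1}$ and $P(X)=\lambda X^2+4X+1$. The product of the conjugates of $P$ is $F_p$, and

$$P(T)=|(x+1)^2+\zeta x^2|^2 .$$

By (F3), the ideal $(P(T))$ of $K$ is a $q$-th power times a power of the unique prime above $p$. Since $q\mid T$, we also have $P(T)\equiv4T+1\pmod{q^2}$. Put

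$$\theta_1=(1-\sigma_3^{-1})\sum_{i\bmod f}\sigma_2^{\,i}.$$

The coefficients of $\theta_1$ sum to zero, so $\nu=P(T)^{\theta_1}$ satisfies the hypotheses of Lemma 8.

The coefficient of $\sigma_u\in G$ in $\theta_1\theta_0$ is $2\sum_{i\bmod f}\phi(2^iu/p)$, where $\phi(t)=h(t)-h(3t)$. This function jumps by $-1$ at $1/(3q)$. By Lemma 9 with $Q=3q$, the coefficients are not all equal. So for some $\tau\in G$,

$$\theta=(1-\tau)\theta_1\theta_0\ne0\quad\text{in }\mathbb F_q[G].$$

Write $\theta=\sum n_\sigma\sigma$ with $0\le n_\sigma<q$. Then $q\mid\sum n_\sigma$, and $n_{\sigma_2\sigma}=n_\sigma$ for all $\sigma$. Replacing $\theta$ by $-\theta$ if necessary, we have $\sum n_\sigma\le q(p-1)/4$.

Let $F=\prod\sigma(P)^{n_\sigma}$. Its degree is $qw$ with $2w\le p-1$. Its roots, and those of its conjugates, lie in $[-p^2,0]$. It is not a $q$-th power, since $F_p$ has simple roots. It is monic, because

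$$\lambda=(2-\zeta-\zeta^{-1})^{\sigma_2-1}$$

and the $n_\sigma$ are invariant under $\sigma_2$. By Lemma 8, $F(T)$ is a $q$-th power in $K$. So Lemma 4 gives

$$T<(3q^2p^2)^p .$$

Together with (5), this gives $(q^2/75)^p<18q^4$. That is impossible for large $p$, since $\log_2p<q<p$. ∎

## 8. Proofs of Theorem 1 and the Corollary

Let $k=2m$ be large, and let $q$ be any prime factor of $n$. By Proposition 6, $m=p$ is prime. By Lemma 1, $q\le C_0\log p$. By Proposition 10, $q\nmid x(x+1)$. Proposition 7 then gives $p\equiv1\pmod4$ and $2^{q-1}\equiv1\pmod{p^2}$.

Since $q<p$, the order of $2$ modulo $p^2$ is prime to $p$. It therefore divides $p-1$, so $p$ is a Wieferich prime. All constants used are effective. This proves Theorem 1.

For the Corollary, fix $q$. At most $C_0$ primes $p\ge e^{q/C_0}$ divide $2^{q-1}-1$, and there are $O(\log X/\log\log X)$ primes $q\le C_0\log X$. This gives the count. For each even $k$ with $4\le k<k_0$, Lemma 1 bounds $x$ effectively, and hence bounds $y$ and $n$. The case $k=2$ is known. This gives the finiteness statement. ∎
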